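# A computer-free proof of non-ergodicity of the cat map on SU(3) character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forni, Goldman, Lawton and Matheus proved that the cat map is not ergodic on some relative SU(3) character variety of the once-punctured torus. Their proof rests on a machine computation of a Birkhoff normal form in six variables. We give a short proof that uses only the eigenvalues at a curve of fixed points. These eigenvalues come from two 2×2 determinants. We obtain non-ergodicity for almost every level in an explicit interval, and for almost every level in an open subset of the plane.

## 1. Introduction

Let $G=\mathrm{SU}(3)$, and let $X=G^2/G$ be the space of pairs $(A,B)$ up to simultaneous conjugation. This is the character variety of the once-punctured torus. Put
$$\kappa(A,B)=\operatorname{tr}(ABA^{-1}B^{-1}),\qquad X_\ell=\kappa^{-1}(\ell).$$
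The cat map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is a hyperbolic mapping class. It acts on $X$ by
$$M(A,B)=(AB,\,BAB),$$
and it preserves each level $X_\ell$ and its symplectic measure.

**Theorem.** *Let $L=\left(-\frac{15}{16},\ \left(\frac{127}{256}\right)^2-1\right)\approx(-0.9375,\,-0.7539)$.*

1. *For almost every $\ell\in L$, the map $M$ is not ergodic on $X_\ell$. More precisely, $M$ has a fixed point in $X_\ell$, every neighbourhood of which contains an invariant set of positive measure.*
2. *The same holds for almost every $\ell$ in an open neighbourhood of $L$ in $\mathbb C$.*

### Previous results

The full mapping class group acts ergodically on every $X_\ell$ [GLX]. For SU(2), non-ergodicity of a single hyperbolic class on some level goes back to Brown [Br], whose proof was completed in [FGLM]. Saadi [Sa] has SU(2) examples on other surfaces.

For SU(3), the main theorem of Forni, Goldman, Lawton and Matheus [FGLM] states that $M$ is not ergodic on $X_\ell$ for some $\ell$; see also the recent survey [CMS]. I know of no other proof of it. Their argument eliminates two variables from the equations of $X_\ell$ and computes the 3-jet of $M$ in the remaining six. It then derives the first Birkhoff invariants and checks ellipticity, twist and non-planarity numerically in *Mathematica*. It concludes with the KAM theorem of [EFK].

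### What is new

Part 1 implies the main theorem of [FGLM], and $L$ contains the levels examined there. The proof needs no explicit chart, higher jet, Birkhoff invariant or numerical computation. It rests on two observations.

* **No twist condition is needed (§3).** We make the level an extra action variable. Rüssmann's classical KAM theorem then applies under a hypothesis on the eigenvalues alone.
* **The eigenvalues can be found by hand (§4).** On traces, $M$ is the shift by two steps of a single scalar recurrence. At our fixed points, the linearized recurrence splits into real and imaginary parts.

The fixed points are those of [FGLM]; we construct them again below. Moving the eigenvalues by varying the level is Brown's idea. In the SU(2) case, [FGLM] already avoid the twist condition, using a stability theorem special to dimension two. Obtaining non-degeneracy from external parameters is a standard device of KAM theory, associated with Herman and developed in [BHS]. Our recurrence is a 3×3 analogue of the classical Fibonacci trace map.

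## 2. Quoted results

Throughout, "analytic" means real-analytic, and $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**(A) Symplectic structure** ([G1], [G2], [GHJW], [L2]). Let $X^\circ\subset X$ be the open invariant set of irreducible pairs whose commutator has three distinct eigenvalues. It is an analytic 8-manifold. The map $\kappa\colon X^\circ\to\mathbb C$ is a submersion, because the commutator map is a submersion at irreducible pairs and the trace is a submersion at elements with distinct eigenvalues. The six-dimensional fibres carry $M$-invariant symplectic forms, which come from an analytic Poisson structure on $X^\circ$. On $X_\ell\cap X^\circ$, the symplectic measure is the volume of this form.

**(B) Traces for SU(2)** (Fricke; see [G2]). The functions $(x,y,z)=(\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB)$ are global analytic coordinates on the space of conjugacy classes of irreducible pairs in SU(2). The commutator has trace $k=x^2+y^2+z^2-xyz-2$. The range of the coordinates is $\{(x,y,z)\in(-2,2)^3: k<2\}$.

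**(C) Traces for SL(3)** ([L1, §4.1]). The conjugation-invariant polynomial functions on $\mathrm{SL}(3,\mathbb C)^2$ are generated by nine traces: those of $A$, $B$, $AB$, $BA^{-1}$, those of their four inverses, and that of the commutator. The sum of the traces of the commutator and its inverse is a polynomial in the first eight.

**(D) Rüssmann's KAM theorem for maps.** *Let $D\subset\mathbb R^r$ be a bounded open box. Let $h$ be analytic near $\overline D$, and suppose that $\nabla h(D)$ lies in no affine hyperplane. Let $\Phi_\varepsilon(I,\varphi)$ be maps defined near $\overline D\times\mathbb T^r$ for small $|\varepsilon|$, jointly analytic in $(I,\varphi,\varepsilon)$. Suppose that $\Phi_\varepsilon^*(I\cdot d\varphi)-I\cdot d\varphi$ is exact and that*
$$\Phi_0(I,\varphi)=(I,\varphi+\nabla h(I)).$$
*Then, outside a set whose measure tends to $0$ with $\varepsilon$, every point of $D\times\mathbb T^r$ has its whole $\Phi_\varepsilon$-orbit in $D\times\mathbb T^r$.*

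This is a weak form of the persistence of most invariant tori. For Hamiltonian flows whose frequency map has image in no linear hyperplane, persistence is proved in [R], [Se] and [XYQ]. The passage to maps is standard. By [KP], $\Phi_\varepsilon$ is the time-one map of an analytic time-periodic Hamiltonian $h+O(\varepsilon)$. Its autonomous extension has unperturbed frequency map $(\nabla h,1)$, whose image lies in no linear hyperplane by our hypothesis. See [DS, §4] for a direct treatment of maps.

## 3. Invariant sets from eigenvalues alone

**Proposition 1.** *Let $Y\to J$ be an analytic submersion onto an open interval. Suppose its fibres $Y_s$ have dimension $2d$ and carry symplectic forms depending analytically on the point of $Y$. Let $f$ be an analytic diffeomorphism of $Y$ preserving each fibre and its form, and let $\sigma(s)\in Y_s$ be an analytic curve of fixed points. Assume that:*

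* *the eigenvalues of $df$ on $T_{\sigma(s)}Y_s$ are $e^{\pm i\theta_j(s)}$, where $\pi>\theta_1(s)>\dots>\theta_d(s)>0$;*
* *the functions $1,\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb R$.*

*Then, for almost every $s$, every neighbourhood of $\sigma(s)$ in $Y_s$ contains an $f$-invariant set of positive volume.*

*Proof.* The eigenvalues are simple, so the $\theta_j$ are analytic and the independence holds on every subinterval. It therefore suffices to work over a small open interval $J_0$ with compact closure in $J$.

*Step 1: rescale.* Darboux's theorem with a parameter gives analytic coordinates $(s,z)\in\mathbb R\times\mathbb C^d$ in which $\sigma(s)=(s,0)$ and the form on each fibre is $d\alpha$, where
$$\alpha=\tfrac12\sum_j\operatorname{Im}(\bar z_j\,dz_j)=\sum_j I_j\,d\varphi_j,\qquad z_j=\sqrt{2I_j}\,e^{i\varphi_j}.$$
Write $f(s,z)=(s,f_s(z))$. Since the eigenvalues are simple, a linear symplectic change of coordinates, analytic in $s$, gives
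$$f_s(z)=(e^{i\omega_1(s)}z_1,\dots,e^{i\omega_d(s)}z_d)+O(|z|^2),\qquad \omega_j=\pm\theta_j,$$
with signs independent of $s$. Put
$$F_\varepsilon(s,z)=\bigl(s,\ \varepsilon^{-1}f_s(\varepsilon z)\bigr),\qquad |z|<3\sqrt d.$$
For small $|\varepsilon|$, this map is symplectic on fibres and analytic in $(s,z,\varepsilon)$, including at $\varepsilon=0$. There it is the rotation $\varphi\mapsto\varphi+\omega(s)$.

*Step 2: make $s$ an action.* The one-form $F_\varepsilon^*\alpha-\alpha$ is closed on each ball $s=\text{const}$. Let $S_\varepsilon(s,z)$ be its integral along the segment from $(s,0)$ to $(s,z)$. Then
$$F_\varepsilon^*\alpha-\alpha=dS_\varepsilon+g_\varepsilon\,ds,$$
with $S_\varepsilon$ and $g_\varepsilon$ analytic in $(s,z,\varepsilon)$. At $\varepsilon=0$ we have $S_0=0$ and $g_0=\omega'(s)\cdot I$.

Introduce an angle $\psi\in\mathbb T$ and set
$$\Phi_\varepsilon(s,z,\psi)=\bigl(F_\varepsilon(s,z),\ \psi+g_\varepsilon(s,z)\bigr).$$
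Then
$$\Phi_\varepsilon^*(\alpha+s\,d\psi)-(\alpha+s\,d\psi)=d(S_\varepsilon+s\,g_\varepsilon).$$
So $\Phi_\varepsilon$ is exact symplectic, with actions $(I,s)\in D=(1,2)^d\times J_0$ and angles $(\varphi,\psi)$. Moreover, $\Phi_0$ has the form required in (D), with
$$h(I,s)=\omega(s)\cdot I,\qquad \nabla h=\bigl(\omega(s),\ \omega'(s)\cdot I\bigr).$$

Suppose that $c\cdot\omega(s)+c_0\,\omega'(s)\cdot I$ is constant on $D$. Varying $I$ gives $c_0=0$, since $\omega'\not\equiv0$. The independence hypothesis then gives $c=0$. Hence (D) applies.

*Step 3: return to the fibres.* Let $Q=\{(s,z):(I,s)\in\overline D\}$, and let $K_\varepsilon$ be the compact set of points whose whole $F_\varepsilon$-orbit lies in $Q$. Since $\Phi_\varepsilon$ projects to $F_\varepsilon$, (D) gives $\operatorname{vol}(Q\setminus K_\varepsilon)\to0$.

Let $E_\varepsilon$ be the set of $s\in J_0$ for which the slice $\{z:(s,z)\in K_\varepsilon\}$ has volume zero. By Fubini's theorem, the measure of $E_\varepsilon$ tends to $0$. By Fatou's lemma, almost every $s$ lies outside $E_{1/n}$ for infinitely many $n$. For each such $n$, the slice multiplied by $1/n$ is an $f_s$-invariant set of positive volume in the ball $|z|\le2\sqrt d/n$. ∎

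## 4. The fixed points and their eigenvalues

### 4.1 A trace recurrence

Define the Fibonacci words $w_n$, for $n\in\mathbb Z$, by
$$w_0=A,\qquad w_1=B,\qquad w_{n+1}=w_{n-1}w_n,$$
and let $u_n=\operatorname{tr}w_n\colon X\to\mathbb C$. Thus $w_{-1}=BA^{-1}$, $w_2=AB$ and $w_3=BAB$. In particular,
$$u_n\circ M=u_{n+2}.$$

The Cayley–Hamilton theorem in SU(3) gives $w_n^2=u_nw_n-\bar u_n\,\mathrm{Id}+w_n^{-1}$. Multiply by $w_{n-1}$ and take traces. Since $w_{n+2}=w_nw_{n-1}w_n$ and $w_{n-1}w_n^{-1}=w_{n-2}^{-1}$, we obtain
$$u_{n+2}=u_nu_{n+1}-\bar u_nu_{n-1}+\bar u_{n-2}.\tag{1}$$

Let $N=X^\circ\cap\kappa^{-1}(L)$. By (A), this is an $M$-invariant analytic 7-manifold.

**Lemma 2.** *The map $u=(u_{-1},u_0,u_1,u_2)\colon N\to\mathbb C^4$ is an immersion.*

*Proof.* Every smooth invariant function on $G^2$ is a $C^1$ limit of polynomials in the matrix entries and their conjugates. By averaging, it is a $C^1$ limit of invariant ones. Hence no nonzero tangent vector to $X^\circ$ annihilates all invariant polynomials.

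On $G$, the conjugates of the entries are cofactors, and $G$ is Zariski dense in $\mathrm{SL}(3,\mathbb C)$. So (C) shows that every invariant polynomial is a polynomial in $u,\bar u,\kappa$, and that $\kappa+\bar\kappa$ is a polynomial in $u,\bar u$. Since $\kappa$ is real on $N$, every invariant polynomial restricts on $N$ to a polynomial in $u,\bar u$. ∎

### 4.2 The fixed points

For $s\in J=(0,\frac18)$, put $m=(s-1)/2$ and let $x>y$ be the roots of $t^2-mt+m$. This polynomial is negative at $0$ and positive at $\pm2$, so
$$-2<y<0<x<2,\qquad x+y=xy=m.$$
At the point $(x,y,x)$, the function $k$ of (B) equals
$$k=2x^2+y^2-x^2y-2=m^2-3m-2=\tfrac14(s^2-8s-1).$$
It has negative derivative on $J$ and runs from $-\frac14$ to $-\frac{127}{256}$. By (B), the point $(x,y,x)$ defines a class of pairs $(A_0,B_0)$ in SU(2), analytic in $s$.

In the coordinates (B), the cat map is
$$(x,y,z)\mapsto\bigl(z,\ yz-x,\ z(yz-x)-y\bigr).$$
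It fixes our point, because $xy=x+y$.

Let $(A,B)$ be the image of $(A_0,B_0)$ under $\operatorname{Ad}\colon\mathrm{SU}(2)\to\mathrm{SO}(3)\subset G$. Its class $\sigma(s)\in X$ is fixed by $M$. Since $\operatorname{tr}\operatorname{Ad}g=(\operatorname{tr}g)^2-1$, it lies on the level $\ell(s)=k^2-1$. The map $s\mapsto\ell(s)$ is an analytic diffeomorphism from $J$ onto $L$.

We check that $\sigma(s)\in N$. The commutator is a rotation with trace in $(-1,3)$, so its eigenvalues are distinct. In particular, $A$ and $B$ do not commute, so they have different axes. Their rotation angles are neither $0$ nor $\pi$, because $x,y\notin\{0,\pm2\}$. Any complex eigenline of such a rotation determines its axis. So $A$ and $B$ have no common eigenline, and the unitary pair $(A,B)$ is irreducible on $\mathbb C^3$.

Since $\sigma(s)$ is fixed, the sequence $a_n=u_n(\sigma(s))$ has period two. It equals $p=x^2-1$ for even $n$ and $q=y^2-1$ for odd $n$. From $x+y=xy=m$ we get $p+q=m^2-2m-2$ and $pq=2m+1$. Hence
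$$pq=s,\qquad 2p+2q+pq=-b,\qquad\text{where } b=\tfrac12(3+4s-s^2).\tag{2}$$

### 4.3 The eigenvalues

Put $\tau_1=s-2$, and let $\tau_2<\tau_3$ be the roots of
$$\tau^2+b\tau+6s=0.\tag{3}$$
These roots are real and distinct for $0\le s\le\frac18$, because
$$4(b^2-24s)=9(1-8s)+s^2(10-8s+s^2)>0.$$
For $s\in J$, their product is positive and their sum $-b$ lies in $(-\frac74,0)$. Therefore
$$-2<\tau_1<-\tfrac74<\tau_2<\tau_3<0.$$
Define $\theta_j(s)\in(0,\pi)$ by $2\cos\theta_j=\tau_j$.

**Lemma 3.** *The eigenvalues of $dM$ on $T_{\sigma(s)}X_{\ell(s)}$ are $e^{\pm i\theta_1},e^{\pm i\theta_2},e^{\pm i\theta_3}$.*

*Proof.* For $v\in T_{\sigma(s)}N$, write $du_n(v)=\xi_n+i\eta_n$. Differentiate (1), using that the $a_n$ are real and that $a_{n-1}=a_{n+1}$. The real and imaginary parts are
$$\begin{aligned}
\xi_{n+2}-\xi_{n-2}&=a_n(\xi_{n+1}-\xi_{n-1}),\\
\eta_{n+2}+\eta_{n-2}&=a_n(\eta_{n+1}-\eta_{n-1})+2a_{n+1}\eta_n.
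\end{aligned}\tag{4}$$
The real solutions of (4) form an 8-dimensional space $V$. By Lemma 2, the map $v\mapsto(\xi,\eta)$ embeds $T_{\sigma(s)}N$ in $V$. It carries $dM$ to the shift $n\mapsto n+2$.

Let $0<\theta<\pi$ and $\tau=2\cos\theta$. To find eigenvectors of the shift in $V\otimes\mathbb C$ with eigenvalue $e^{i\theta}$, substitute a sequence $c_ne^{in\theta/2}$ with $c_{n+2}=c_n$. The two equations of (4) become, respectively,
$$2\cos(\theta/2)\,c_n=a_nc_{n+1},\qquad\qquad(\tau-2a_{n+1})\,c_n=2i\sin(\theta/2)\,a_nc_{n+1}.$$
Each is a 2×2 linear system in $(c_0,c_1)$. The first has determinant
$$\tau+2-pq,$$
and the second has determinant
$$(\tau-2p)(\tau-2q)+(2-\tau)pq=\tau^2-(2p+2q+pq)\tau+6pq.$$
By (2), the first vanishes at $\tau_1$, and the second at $\tau_2$ and $\tau_3$. Thus the six distinct non-real numbers $e^{\pm i\theta_j}$ are eigenvalues of the shift on $V$.

The invariant real subspaces
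$$T_{\sigma(s)}X_{\ell(s)}\subset T_{\sigma(s)}N\subset V$$
have dimensions 6, 7 and 8. The two one-dimensional quotients have only real eigenvalues. So all six non-real eigenvalues occur on the smallest space. ∎

**Lemma 4.** *The functions $1,\theta_1,\theta_2,\theta_3$ are linearly independent on $J$.*

*Proof.* Suppose that $c_1\theta_1'+c_2\theta_2'+c_3\theta_3'\equiv0$. We have $\theta_j'=-\tau_j'/\sqrt{4-\tau_j^2}$. As $s\to0$, the function $\theta_1'=-1/\sqrt{s(4-s)}$ is unbounded, whereas $\theta_2$ and $\theta_3$ are analytic at $0$. Hence $c_1=0$.

Comparing sum and product with (3) gives
$$\tau_2=-\tfrac32+2s+\tfrac{35}6s^2+O(s^3),\qquad \tau_3=-4s-\tfrac{16}3s^2+O(s^3).$$
So $\theta_2'$ and $\theta_3'$ are nonzero at $s=0$. Their logarithmic derivatives
$$\frac{\theta_j''}{\theta_j'}=\frac{\tau_j''}{\tau_j'}+\frac{\tau_j\tau_j'}{4-\tau_j^2}$$
take the different values $\frac{35}6-\frac{12}7$ and $\frac83$ there. Hence $\theta_2'$ and $\theta_3'$ are not proportional, and $c_2=c_3=0$. ∎

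## 5. Proof of the Theorem

**Part 1.** Apply Proposition 1 to $f=M$ on $Y=N$, with fibres $Y_s=X^\circ\cap X_{\ell(s)}$ and fixed points $\sigma(s)$. Its hypotheses hold by (A) and Lemmas 3 and 4. So, for almost every $\ell\in L$, every neighbourhood of the fixed point in $X_\ell$ contains an invariant set of positive measure. A small enough neighbourhood has a complement of positive measure. Hence $M$ is not ergodic on $X_\ell$.

**Part 2.** Fix $\ell_0\in L$. Since $1$ is not among the eigenvalues in Lemma 3, the implicit function theorem continues the fixed point analytically to all levels in a small rectangle around $\ell_0$ in $\mathbb C$. Simple eigenvalues of a real symplectic matrix that lie on the unit circle stay there under small symplectic perturbations. So the $\theta_j$ extend to the rectangle as well.

By Lemma 4 and analyticity, some 4×4 determinant of values of $1,\theta_1,\theta_2,\theta_3$ at real points of the rectangle is nonzero. After reducing the height of the rectangle, these functions are therefore independent on every horizontal segment. Proposition 1 applies to each segment.

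The set of levels where its conclusion holds is Borel. Indeed, in local coordinates, the largest invariant subsets of the closed $1/n$-balls about the fixed points are the slices of a closed set, so their volumes are Borel functions of $\ell$. Fubini's theorem now gives the conclusion for almost every level in the rectangle. Countably many such rectangles cover $L$. ∎
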